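\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand\dd{\mathrm{d}}
\newcommand\RR{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title{Almost everywhere convergence to rectangles for iterated ratio and Cheeger cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral partitioning divides a domain in two along a short interface, and then treats each piece in the same way. In simulations the pieces come to resemble rectangles, and Hamilton, Marzuola and Wu conjectured that this always happens away from the boundary. However, the known results require a domain which is already nearly rectangular. In this article, we consider the two rules associated with the $1$-Laplacian: the ratio cut and the Cheeger cut. We prove that, in every bounded planar Lipschitz domain, and in many domains with fractal boundary, the cell containing almost any given point converges in shape, exponentially fast, to a period-two orbit of rectangles of aspect ratio at most $2$. We also show that exceptional sequences of cells exist, even in the interior of a disc.
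\end{abstract}

\section{Introduction}

Recursive partitioning is a way of organising a graph, a data set or a domain, in which the object is split into two parts and the same rule is then applied to each of them. In spectral partitioning, the parts are the sets on which the first non-constant Neumann eigenfunction of the $p$-Laplacian is positive and negative. It has been observed since the work of Szlam, Maggioni, Coifman and Bremer \cite{SMCB,Szlam} that the cells obtained in this way from a planar domain tend to look like rectangles.

In this article, we prove that this is so in the case $p=1$, where each split solves an isoperimetric problem. Our interest is in the global behaviour of the system, and we do not assume that the initial domain has any particular shape.

Let $\Omega\subset\RR^2$ be a bounded, connected open set with finitely many holes. Write $|E|$ for the area of $E$, and $P(E;K)$ for its perimeter relative to an open set $K$. We assume the relative isoperimetric inequality
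\begin{equation}\label{e:iso}
  |E|^{1/2}\le C_\Omega P(E;\Omega), \qquad E\subset\Omega,\ |E|\le |\Omega|/2 .
\end{equation}
These assumptions hold for all bounded Lipschitz domains, and for finitely connected John domains such as the von Koch snowflake \cite{Boj}. Fix one of the functions
\[
  \psi(f)=f(1-f)\quad\text{(the \emph{ratio cut})},\qquad
  \psi(f)=\tfrac12\min(f,1-f)\quad\text{(the \emph{Cheeger cut})},
\]
and define the scale-invariant quantity
\begin{equation}\label{e:H}
  H(K)=\inf\Bigl\{\frac{P(E;K)}{|K|^{1/2}\,\psi(|E|/|K|)} : E\subset K,\ 0<|E|<|K|\Bigr\}.
\end{equation}
To \emph{cut} $K$, we choose a minimiser which divides it into two connected open sets, its \emph{children}; the curve between them is the \emph{cut}. We will see that this is always possible, and that for the ratio cut every minimiser has this form. Ties may be broken in any way. Starting from $\Omega$ and cutting repeatedly, we obtain $2^n$ \emph{cells} in generation $n$. A \emph{lineage} is a sequence of cells, each a child of the previous one. A point $x$ which lies on no cut determines a lineage $(K_n(x))_{n\ge0}$ of cells containing it.

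Both rules are continuum limits of graph partitioning algorithms \cite{GT}, and the Cheeger cut arises from the Neumann $p$-Laplacian as $p\to1$ \cite{MSS}. When the Cheeger cut halves the area, it also agrees with Errera's rule for the division of plant cells, whose iteration has been studied by simulation \cite{BD} and through its self-similar solutions \cite{Cou}.

The closest earlier work is that of Hamilton, Marzuola and Wu \cite{HMW}. They conjectured that every lineage which moves away from $\partial\Omega$ converges in shape to the set of rectangles of aspect ratio at most $2$, unless $\Omega$ is an isosceles right triangle. They also asked whether the even and odd generations each converge to a fixed shape. For the ratio cut, they showed that a nearly rectangular domain is cut by a nearly straight arc near its middle, and that the cut has a flattening effect on quadrilaterals close to the rectangle of aspect ratio $2$. A local result of a similar kind for the Dirichlet Laplacian appears in \cite{BCM}. The first open problem of \cite{HMW} is to prove the conjecture for $p=1$, the difficulty being to show that a general domain ever produces nearly rectangular cells.

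Our first theorem solves this problem for almost every point, and answers the question on even and odd generations. We say that a lineage $(K_n)$, with $K_n$ in generation $n$, is \emph{asymptotically rectangular} if there are $W>0$, $\rho\in[1,2]$ and rectangles $R_n$ of area $2^{-n}W$, with aspect ratio $\rho$ for even $n$ and $2/\rho$ for odd $n$, such that the Hausdorff distance between $K_n$ and $R_n$ is $O(2^{-n})$. Note that the sides of $R_n$ are of the larger order $2^{-n/2}$.

\begin{theorem}\label{t:main}
  For both the ratio cut and the Cheeger cut, the lineage $(K_n(x))$ is asymptotically rectangular for almost every $x\in\Omega$.

  More precisely, let $G_n$ be the union of those cells of generation $n$ through which every lineage is asymptotically rectangular. There exist $C>0$ and $\gamma\in(0,1)$, depending only on $\Omega$, such that
  \[
    |\Omega\setminus G_n|\le C\gamma^n+\bigl|\{x\in\Omega:\dist(x,\partial\Omega)\le C\gamma^n\}\bigr| .
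  \]
\end{theorem}

For a Lipschitz domain, the right-hand side is exponentially small. No exception has to be made for the isosceles right triangle. On the other hand, the second theorem shows that the conjecture is false if it is required of \emph{every} interior lineage.

\begin{theorem}\label{t:disc}
  Let $\Omega$ be a disc. For either rule, there is a lineage $(K_n)$ such that, for all large $n$, the closure of $K_n$ lies in $\Omega$, and the Gromov--Hausdorff distance from $K_n/\operatorname{diam}K_n$ to the set of rectangles is bounded below by a positive constant.
\end{theorem}

The proof of Theorem~\ref{t:main} follows the cell containing a uniform random point. This is the tagged cell method of fragmentation theory \cite{Ber}, applied to a deterministic system. The tagged cell repeatedly has at most four sides, so it suffices to show that any such cell in the interior has a nearly rectangular descendant of comparable area. A quadrilateral either becomes nearly rectangular or produces a triangle. Triangular cells form a two-parameter family of shapes, and we show that every triangular lineage sheds a quadrilateral which does lead to rectangles. This step uses some numerical inequalities, each of which amounts to evaluating an elementary function.

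Several questions remain for future work. Our methods rely on the cuts being circular arcs, and they do not address $p>1$ or higher dimensions. It would also be natural to introduce a non-constant density, or to treat Errera's rule itself, under which the children need not be connected.

The paper has the following structure. Section~\ref{s:rule} describes a single cut, and Section~\ref{s:cells} gives estimates which hold along all lineages. In Section~\ref{s:tri} we analyse triangles. Theorems~\ref{t:main} and~\ref{t:disc} are proved in Sections~\ref{s:conv} and~\ref{s:disc}, and an appendix contains two inequalities for medians.

\section{The cutting rule}\label{s:rule}

We begin by describing the geometry of a cut and checking that every cell can be cut. Segments count as circular arcs. The curvature of a boundary arc of a domain is positive where the domain is convex, and the \emph{turning} of an arc is its curvature times its length.

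Write $h=h(K)=H(K)/|K|^{1/2}$. Both choices of $\psi$ are concave and $1$-Lipschitz, with $\psi(1/2)=1/4$ and $\frac12\min(f,1-f)\le\psi(f)\le f(1-f)$. In particular, if $E$ is a minimiser in \eqref{e:H}, then
\begin{equation}\label{e:almost}
  P(E';K)\ge P(E;K)-h\,|E\triangle E'|\qquad\text{for all } E'\subset K.
\end{equation}

\begin{lemma}\label{l:eight}
  Every bounded open set $K$ satisfies $H(K)\le8$.
\end{lemma}
\begin{proof}
  Let $m(u)$ be the fraction of $K$ lying in $\{x_1<u\}$. For almost every $u$, the slice $K\cap\{x_1=u\}$ has length $|K|m'(u)$, so $m'\ge\frac h2\min(m,1-m)$. Hence $m$ passes from $1/6$ to $5/6$ in an interval of length at most $4\log3/h$. The same applies to $x_2$, so a square of this side length contains at least a third of $K$. This gives $H\le4\sqrt3\log3<8$.
\end{proof}

We use the following regularity theorem \cite{GMT,Maggi}. If $E$ minimises $P(\cdot\,;K)$ among sets of its own area then, up to a null set, $E$ is open, and $K\cap\partial E$ is a smooth one-dimensional submanifold of $K$, of constant curvature, with $E$ on exactly one side of it.

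\begin{proposition}\label{p:cut}
  Let $K$ be a bounded domain with $g<\infty$ holes, for which \eqref{e:H} has a minimiser. Then some minimiser divides $K$ into connected sets $K'$ and $K''$, and for the ratio cut every minimiser does. The corresponding cut $\Gamma$ has the following properties.
  \begin{enumerate}
    \item It consists of $r\ge1$ circular arcs, each with two distinct endpoints on $\partial K$, and the children have $g+1-r$ holes between them.
    \item If $f=|K'|/|K|$ and $t$ is the curvature of $\Gamma$ as a boundary of $K'$, then $h\psi'(f+)\le t\le h\psi'(f-)$. In particular,
    \begin{equation}\label{e:curv}
      t\bigl(\tfrac12-f\bigr)\ge0\qquad\text{and}\qquad h\bigl|\tfrac12-f\bigr|\le|t|\le h .
    \end{equation}
  \end{enumerate}
\end{proposition}
\begin{proof}
  The relative perimeter of a minimiser is the sum of those of its components. Since $\psi$ is subadditive, each component is a minimiser. For the ratio cut, $\psi$ is strictly subadditive, so there is only one component. The complement of a minimiser is also a minimiser. Take a component $E_1$ of a minimiser, and then a component $K'$ of $K\setminus\overline{E_1}$. All other components of this set are adjacent to $E_1$, so $K''=K\setminus\overline{K'}$ is connected.

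  (i) Suppose that a component of $\Gamma$ were a circle, or a circle with one point removed. One child would lie inside it, with some area fraction $f$, and we would have $H\ge2\sqrt{\pi f}/(f(1-f))\ge3\sqrt{3\pi}>8$. So each component has two distinct endpoints. Removing $r$ such arcs from $K$ increases its Euler characteristic from $1-g$ to $1-g+r$. Since at most two components result, $\Gamma$ has at most $g+1$ arcs, and the formula for the holes follows.

  (ii) A small local displacement of $\Gamma$ which changes $|K'|$ by $\delta$ changes its length by $t\delta+o(\delta)$. Take $\delta$ of either sign and use minimality.
\end{proof}

The \emph{concave child} of a cell is the one for which $t\le0$; if $t=0$, we choose either. The \emph{concave lineage} always passes to the concave child.

\begin{lemma}\label{l:angle}
  Suppose that, near $z\in\partial K$, the boundary of $K$ is one circular arc, or two meeting at an interior right angle. Let $E$ be any minimiser such that $K\cap\partial E$ consists, near $z$, of finitely many arcs ending at $z$, and at least one. Then $z$ is not a corner, there is exactly one such arc, and it is orthogonal to $\partial K$.
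\end{lemma}
\begin{proof}
  The arcs divide $K$ near $z$ into sectors. If a sector between an arc and $\partial K$ has angle less than $\pi/2$, replace the last piece of that arc, of length $\delta$, by a shortest path to $\partial K$. If a sector between two arcs has angle less than $\pi$, replace their last pieces by a chord. Either change saves a length of order $\delta$ and moves an area $O(\delta^2)$, contradicting \eqref{e:almost}. The angles add up to $\pi$ or $\pi/2$, so only the stated configuration remains.
\end{proof}

By induction, the set $\partial K\cap\Omega$ for a cell $K$ consists of finitely many open circular arcs, its \emph{sides}, and finitely many corners at which two sides meet at an interior right angle. Each side is part of the cut of an ancestor, and $K$ lies on only one side of it. The next lemma compares perimeters in $K$ and in $\Omega$, with a loss that depends only on the number of sides.

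\begin{lemma}\label{l:trace}
  Let $K$ be a cell with parent $K^-$ and at most $s$ sides. For all $F\subset K$,
  \[
    P(F;\Omega)\le2^s\bigl(P(F;K)+8|F|/|K^-|^{1/2}\bigr).
  \]
\end{lemma}
\begin{proof}
  Let $\Omega=K_0\supset\dots\supset K_n=K$ be the ancestors of $K$, and assume $P(F;K_{m+1})<\infty$. Let $\Gamma_m$ be the cut of $K_m$, with length $L_m$, and let $I_m$ be the integral over $\Gamma_m$ of the trace of the indicator of $F$ from $K_{m+1}$. Then
  \[
    P(F;K_m)=P(F;K_{m+1})+I_m,\qquad P(K_{m+1}\setminus F;K_m)=P(F;K_{m+1})+L_m-I_m .
  \]
  By \eqref{e:almost} and Lemma~\ref{l:eight}, the second identity gives $I_m\le P(F;K_{m+1})+8|F|/|K^-|^{1/2}$. Moreover, $I_m=0$ unless $\Gamma_m$ contains a side of $K$, which happens for at most $s$ values of $m$. The result follows by iterating the first identity.
\end{proof}

Combining this lemma with \eqref{e:iso}, we see that $P(F;K)\ge c|F|^{1/2}$ for all sufficiently small $F\subset K$, with $c>0$ depending on $K$. The area fractions of a minimising sequence for \eqref{e:H} therefore stay away from $0$ and $1$, and compactness and lower semicontinuity of the perimeter give a minimiser. Hence every cell can be cut.

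\section{The system of cells}\label{s:cells}

We now collect estimates which are uniform over all generations. Call a cell \emph{interior} if it is contained in a disc whose closure lies in $\Omega$. Descendants of interior cells are interior.

\begin{proposition}\label{p:bounds}
  For each $s$ there is $c_s\in(0,1/2]$, depending only on $s$ and $\Omega$, such that the following hold for every cell $K$ with parent $K^-$ and at most $s$ sides.
  \begin{enumerate}
    \item $|K|\ge c_s|K^-|$.
    \item The sides have total length at most $2^{s+3}|K|^{1/2}$, and curvatures at most $8|K|^{-1/2}$ in absolute value.
    \item If some $x\in K$ has $\dist(x,\partial\Omega)>2^{s+4}|K|^{1/2}$, then $K$ is interior.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Lemma~\ref{l:trace} with $F=K$ gives $P(K;\Omega)\le2^{s+3}|K|/|K^-|^{1/2}$. If $|K|\le|K^-|/2$, then \eqref{e:iso} applies to $K$ and yields (i). The same bound gives the length in (ii), and the curvatures are bounded by \eqref{e:curv} and Lemma~\ref{l:eight}.

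  For (iii), let $d=2^{s+4}|K|^{1/2}$ and suppose that $K$ is not contained in the open disc of radius $d$ about $x$. As $K$ is connected, each circle about $x$ of radius less than $d$ either lies in $K$ or meets $\partial K\cap\Omega$. The radii of the first kind have measure at most $(|K|/\pi)^{1/2}$, and those of the second kind at most $2^{s+3}|K|^{1/2}$. These add up to less than $d$, a contradiction.
\end{proof}

We call a cut \emph{light} if one of the two children has at most four sides.

\begin{lemma}\label{l:light}
  There exist $C>0$ and $\gamma\in(0,1)$, depending only on $\Omega$, such that along every lineage $(K_n)$ at least $n/4-C$ of the first $n$ cuts are light, and $|K_n|\le C\gamma^n$.
\end{lemma}
\begin{proof}
  Let $\Omega$ have $g$ holes. By Proposition~\ref{p:cut}, at most $g$ cuts along a lineage have more than one arc, and each of these adds at most $3(g+1)$ sides. If a cell with $s$ sides is cut by a single arc, then at most two sides are subdivided, and so the children have at most $s+4$ sides in total. Each child then has at most $s+3$ sides, and at most $s-1$ if the cut is not light. Since the number of sides is never negative, the first claim follows.

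  Consider a light cut, and a child $K'$ with at most four sides. If the lineage passes to the other child, its area is multiplied by at most $1-c_4$. If it passes to $K'$, then both children of $K'$ have at most $3g+7$ sides, and at the next step the area is multiplied by at most $1-c_{3g+7}$. This proves the second claim.
\end{proof}

By a \emph{polygon} we mean a Jordan domain bounded by $s\ge2$ circular arcs, again called sides, which meet at interior right angles. The words \emph{triangle} and \emph{quadrilateral} always refer to polygons in this sense. If the sides have curvatures $\kappa_i$ and lengths $\ell_i$, the Gauss--Bonnet formula reads
\begin{equation}\label{e:GB}
  \sum_i\kappa_i\ell_i=(4-s)\pi/2 .
\end{equation}
Every interior cell is a polygon. Indeed, its boundary is a finite union of disjoint Jordan curves. Each of these is joined to $\partial\Omega$ by cuts of ancestors, which do not meet the cell, so there can be only one curve.

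\begin{lemma}\label{l:slide}
  The cut of a polygon joins two different sides.
\end{lemma}
\begin{proof}
  Suppose that both endpoints lie on a side $S$, and let $E$ be the child bounded by the cut and part of $S$. Rotate $E$ about the centre of the circle containing $S$, or translate it along $S$ if $S$ is straight. Continue until the moved arc first touches the boundary at one of its interior points, or has an endpoint at a corner. The resulting set lies in the polygon, has the same area, and has no greater relative perimeter. It is therefore a minimiser. Its arc cannot run along the boundary, as this would reduce the perimeter, and so we obtain a contradiction with Lemma~\ref{l:angle}.
\end{proof}

The cut of a quadrilateral is thus either an \emph{opposite cut}, producing two quadrilaterals, or a \emph{corner cut}, which joins adjacent sides and produces a triangle and a pentagon. The cut of a triangle produces a triangle and a quadrilateral. We say that it \emph{replaces} the side which it does not meet, and passing always to the triangle defines the \emph{triangular lineage}.

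\section{Triangles}\label{s:tri}

In this section we parametrise triangles explicitly. This will give a lower bound on the cost of a corner cut, and a description of the triangular lineage.

Consider a triangle in which sides of curvatures $p$ and $q$ meet at a given vertex, and the third side has curvature $t$. The first two circles meet at one further point of the Riemann sphere. A M\"obius map sending the vertex to $0$ and this point to $\infty$ turns them into perpendicular lines, and turns the third circle into one centred at $0$. Since the boundary is a Jordan curve with interior right angles, the image is a quarter disc.

If $p=q=0$, the triangle is itself a quarter disc. Otherwise, a similarity places the two points at $1$ and $-1$, and we use bipolar coordinates
\[
  z=\tanh\frac{\tau+i\sigma}{2},\qquad |\dd z|=\frac{|\dd\tau+i\,\dd\sigma|}{D},\qquad D=\cosh\tau+\cos\sigma .
\]
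The triangle becomes $\{\tau>\tau_0,\ -v<\sigma<\pi/2-v\}$ for some $\tau_0$ and $v$. The curvature of a side is the derivative of $D$ in the inward coordinate direction, so
\begin{equation}\label{e:normal}
  p=\sin v,\qquad q=\cos v,\qquad t=\sinh\tau_0 .
\end{equation}
The arcs orthogonal to both of the first two sides are the lines $\tau=\text{const}$. They cut off smaller triangles with the same $p$ and $q$, and larger $t$. Differentiating in $\tau$ shows that, in this family, the derivative of the length of the third side with respect to the area is $t$. In particular, this length is a concave function of the area.

Undoing the scaling, and writing $k=(t^2+p^2+q^2)^{1/2}$, we find that for $t>0$ the third side has length
\begin{equation}\label{e:lambda}
  \lambda(t;p,q)=\int_0^{\pi/2}\frac{\dd\phi}{k+p\sin\phi+q\cos\phi}=\frac2t\arg(k+p+q+it).
\end{equation}
The integral is evaluated by substituting $\tan(\phi/2)$, and the formula also holds for $p=q=0$. The first expression shows that $\lambda$ is strictly decreasing in $t$, and the second that it is strictly decreasing in $p$ and $q$. Let $t(\ell)$ be the inverse function of $\lambda(\cdot\,;p,q)$. A triangle with $t>0$ and third side of length $L$ has area
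\begin{equation}\label{e:area}
  \int_0^L\frac{\dd\ell}{t(\ell)}=\int_t^\infty\!\!\int_0^{\pi/2}\frac{\dd\phi\,\dd u}{k_u(k_u+p\sin\phi+q\cos\phi)^2},\qquad k_u=(u^2+p^2+q^2)^{1/2}.
\end{equation}
For non-negative curvatures, we denote this area by $A(t,p,q)$. It is symmetric, homogeneous of degree $-2$, and decreasing in each variable.

\begin{lemma}\label{l:compare}
  Consider a triangle with curvatures $p,q$ and $t>0$, third side of length $L$, and area $a$. Suppose that $\lambda(u;\tilde p,\tilde q)\le\lambda(u;p,q)$ for all $u>0$. Then every triangle with curvatures $\tilde p,\tilde q$ on two sides, and third side of length at least $L$, has area at least $a$. If the inequality for $\lambda$ is strict, so is the conclusion.
\end{lemma}
\begin{proof}
  Such a triangle contains a smallest one of the same family whose third side has length $L$. By concavity, all smaller members have $\tilde t>0$. The hypothesis gives $\tilde t(\ell)\le t(\ell)$ for $\ell<L$, and we apply the first expression in \eqref{e:area}.
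\end{proof}

The following bound extends to curved sides the estimate for straight sides in \cite[Lemma~1]{HMW}.

\begin{proposition}\label{p:corner}
  Suppose that a quadrilateral $K$ has a corner cut joining sides of curvatures $p$ and $q$, and that those of these two sides which are convex have total turning less than $\pi/2$. Put $b=(p^++q^+)|K|^{1/2}$ and $H=H(K)$.
  \begin{enumerate}
    \item If $bH\le1.9$, then $H>4.23$.
    \item If $bH\le3.6$, then $H>3.5$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let the triangular child have area $a=f|K|$, and let the cut have length $L$. By \eqref{e:GB}, its curvature $t$ is positive. Fix $\Theta\in(0,\pi/2)$, put $y=(\pi/2-\Theta)\tan\Theta$, and suppose that $bH\le4y$. Since $L\le H|K|^{1/2}/4$, we have $p^++q^+\le\tilde p$, where $\tilde p=y/L$. It follows from \eqref{e:lambda} that $\lambda(u;\tilde p,0)\le\lambda(u;p,q)$.

  Take the triangle with curvatures $\tilde p$ and $0$ whose first side has turning $\Theta$. It is half of the intersection of two orthogonal discs of radii $1/\tilde p$ and $\tan\Theta/\tilde p$. Its third side has length $y/\tilde p=L$, and its area is $(\Theta-\tan\Theta+y\tan\Theta)/(2\tilde p^2)$. By Lemma~\ref{l:compare}, this is at least $a$. Therefore,
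  \[
    H^2\ge\frac{L^2/a}{f(1-f)^2}\ge\frac{27}{4}\,\frac{L^2}{a}\ge\frac{27\,y^2}{2(\Theta-\tan\Theta+y\tan\Theta)} .
  \]
  For $\Theta=0.38$, we have $4y=1.902\ldots$ and the right-hand side is $17.905\ldots>4.23^2$. For $\Theta=\pi/3$, we have $4y=3.627\ldots$ and the right-hand side is $12.53\ldots>3.5^2$.
\end{proof}

We turn to the cut of a triangle. Suppose that $p,q\ge0$ in \eqref{e:normal}, and let $a(\tau)$ be the area of the part beyond the line $\tau$. Here $0\le\cos\sigma\le1$, so on $\tau\ge0$ the function $-a'(\tau)\cosh^2\tau$ is non-decreasing and $-a'(\tau)(1+\cosh\tau)^2$ is non-increasing. Hence, for $0\le\tau<\tau'$,
\begin{equation}\label{e:tails}
  \frac{1-\tanh\tau'}{1-\tanh\tau}\le\frac{a(\tau')}{a(\tau)}\le\frac{J(\tau')}{J(\tau)},
\end{equation}
where
\[
  J(\tau)=6\int_\tau^\infty\frac{\dd u}{(1+\cosh u)^2}=2-3\tanh\frac\tau2+\tanh^3\frac\tau2 .
\]

\begin{proposition}\label{p:tri}
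  Let $T$ be a triangle with curvatures $\kappa_1,\kappa_2,\kappa_3$, whose cut replaces the first side by one of curvature $t$. Then $t>\kappa_1$, and the following hold.
  \begin{enumerate}
    \item If $t>0$, then $\kappa_1\le\min(\kappa_2,\kappa_3)$.
    \item If $0\le\kappa_1\le\kappa_2\le\kappa_3$, then the triangular child has area fraction $f\in[1/3,1/2]$, and $t>\kappa_3/2$.
    \item If $0\le\kappa_1\le\kappa_2\le\kappa_3$, then $0.15\le\kappa_3^2|T|\le\pi/4$ and $(\kappa_1+\kappa_2)|T|^{1/2}\le0.779$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  We have already seen that $t>\kappa_1$. Let $L$ be the length of the cut and $a$ the area of the triangular child.

  (i) Suppose, say, that $\kappa_2<\kappa_1$. Cut off a triangle of area $a$ at the vertex between sides $1$ and $3$. By minimality, its third side has length at least $L$. Since $\lambda(u;\kappa_1,\kappa_3)<\lambda(u;\kappa_2,\kappa_3)$, this contradicts Lemma~\ref{l:compare}.

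  (ii) As $t>0$, \eqref{e:curv} gives $f\le1/2$. By \eqref{e:lambda}, the function $u\lambda(u;\kappa_2,\kappa_3)$ is non-decreasing. So $\ell\,t(\ell)\ge Lt$ for $\ell\le L$, and \eqref{e:area} gives $ta/L\le1/2$. If $f<1/3$, however, Proposition~\ref{p:cut} would give $ta/L=f\psi'(f)/\psi(f)>1/2$, for either choice of $\psi$.

  Now scale so that $\kappa_2^2+\kappa_3^2=1$, and write $t=\sinh\tau_1$. By \eqref{e:tails}, $1-\tanh\tau_1\le f\le1/2$. Thus $t\ge1/\sqrt3>\kappa_3/2$.

  (iii) We have $A(0,0,1)=\pi/4$. The triangle with all curvatures equal to $1$ consists of a straight equilateral triangle of side $2\sin(\pi/12)$ and three circular segments of angle $\pi/6$. So $A(1,1,1)=(\pi+2\sqrt3-6)/4=0.1514\ldots$, and the first bounds follow by monotonicity.

  For the last bound, monotonicity and scaling allow us to take $\kappa_2=\kappa_3=1/\sqrt2$. We must bound $(\sinh\tau+1/\sqrt2)^2a(\tau)$ for $0\le\sinh\tau\le1/\sqrt2$. By \eqref{e:tails}, $-a'/a\le1+\tanh\tau$, so the logarithmic derivative of this function is at least
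  \[
    \frac{2\cosh\tau}{\sinh\tau+1/\sqrt2}-1-\tanh\tau\ge\frac{2}{\sqrt{3/2}}-1-\frac1{\sqrt3}>0 .
  \]
  Its maximum is therefore attained when $\kappa_1=\kappa_2$, and equals $4A(1,1,1)<0.779^2$.
\end{proof}

\section{Convergence to rectangles}\label{s:conv}

This section contains the proof of Theorem~\ref{t:main}. We first identify a class of cells from which all lineages converge, and then show that this class can be reached from any interior cell with at most four sides.

\subsection{Regular cells}

For a quadrilateral $K$, let $\eta(K)=\sum_i|\kappa_i|\ell_i$ and $\varepsilon(K)=|K|^{1/2}\max_i|\kappa_i|$. The next result is the counterpart, for our cells and for all aspect ratios, of the local results in \cite{HMW}.

\begin{proposition}\label{p:regular}
  There is $\eta_0>0$ such that, if $K$ is an interior quadrilateral with $\eta(K)\le\eta_0$, then every lineage through $K$ is asymptotically rectangular.
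\end{proposition}
\begin{proof}
  Scale so that $|K|=1$. By Proposition~\ref{p:bounds}, the perimeter is at most $128$. The sides are within $O(\eta)$ of four segments, and consecutive segments are perpendicular up to $O(\eta)$. So $K$ is within $O(\eta)$ of a rectangle of area $1$ with side lengths $\ell\le1\le\ell'$, and its own side lengths agree with these up to $O(\eta)$. They are therefore bounded below, and $\eta$ and $\varepsilon$ are comparable as soon as either is small. The implied constants here are absolute.

  A straight bisector across the longer sides shows that $H(K)\le4\ell+O(\varepsilon)$. By Proposition~\ref{p:corner}(i), the cut of $K$ is an opposite cut when $\varepsilon$ is small. Its length $L$ satisfies $\ell-O(\varepsilon)\le L\le H/4\le\ell+O(\varepsilon)$. Applying \eqref{e:GB} to a child shows that its curvature is $t=O(\varepsilon)$, and then \eqref{e:curv} shows that the area fractions are $1/2+O(\varepsilon)$. So the cut is within $O(\varepsilon)$ of a midline of the rectangle, and it can be the longer midline only if $\ell'=\ell+O(\varepsilon)$.

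  Label the sides so that the cut meets sides $2$ and $4$. It halves them up to $O(\varepsilon)$, and $\ell_1,\ell_3=L+O(\varepsilon)$. Subtracting the formulas \eqref{e:GB} for the two children gives
  \[
    2|t|L=|\kappa_1\ell_1-\kappa_3\ell_3|+O(\varepsilon^2),\qquad\text{and so}\qquad|t|\le(1+O(\varepsilon))\,\varepsilon .
  \]
  Each child $K'$ thus satisfies $\varepsilon(K')\le(2^{-1/2}+O(\varepsilon))\,\varepsilon$, and for small $\varepsilon$ the argument can be iterated.

  Along a lineage $(K_n)$ through $K$, the numbers $\varepsilon_n=\varepsilon(K_n)$ decay geometrically. The factors $1+O(\varepsilon_n)$ then have a convergent product, so that $\varepsilon_n=O(2^{-n/2})$ and $2^n|K_n|=W+O(2^{-n/2})$ for some $W>0$. The logarithmic aspect ratios $r_n=\log(\ell_n'/\ell_n)$ satisfy
  \[
    r_{n+1}=|r_n-\log2|+O(\varepsilon_n).
  \]
  Hence, for large $n$, we have $r_n\le\log2+O(2^{-n/2})$ and $r_{n+1}=\log2-r_n+O(2^{-n/2})$. It follows that there is $\rho\in[1,2]$ such that $r_n$ is within $O(2^{-n/2})$ of $\log\rho$ for even $n$, and of $\log(2/\rho)$ for odd $n$. Since $K_n$ is within $O(\varepsilon_n|K_n|^{1/2})=O(2^{-n})$ of its approximating rectangle, the proof is complete.
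\end{proof}

We call the cells in this proposition, and their descendants, \emph{regular}.

\begin{lemma}\label{l:concave}
  There is $N_1$, depending only on $\Omega$, with the following property. If $K$ is an interior quadrilateral, and the first $N_1$ cuts along its concave lineage are opposite cuts, then the cell reached is regular.
\end{lemma}
\begin{proof}
  After $n$ such cuts, every convex side is part of a side of $K$, and so has curvature at most $8|K|^{-1/2}$. The perimeter is at most $128(1-c_4)^{n/2}|K|^{1/2}$. The total turning of the convex sides is therefore at most $1024(1-c_4)^{n/2}$, and by \eqref{e:GB} it equals $\eta/2$.
\end{proof}

\subsection{From triangles to regular cells}

The following is the main step of the proof.

\begin{proposition}\label{p:shed}
  Let $T$ be an interior triangle with curvatures $0<\kappa_1\le\kappa_2\le\kappa_3\le2\kappa_2$. Then a regular cell can be reached from $T$ in at most $2N_1+2$ generations, passing only through quadrilaterals.
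\end{proposition}
\begin{proof}
  By Proposition~\ref{p:tri}, we may assume that the cut replaces side $1$. Use the coordinates \eqref{e:normal} with $p=\kappa_2$, $q=\kappa_3$ and $\sinh\tau_0=\kappa_1$. Then
  \[
    v_0\le v\le\pi/4,\quad\text{where } v_0=\arctan\tfrac12,\qquad\text{and}\qquad 0<\sinh\tau_0\le1/\sqrt2 .
  \]
  The quadrilateral child of $T$ is $Q=(\tau_0,\tau_1)\times(-v,\pi/2-v)$ for some $\tau_1$, and $|Q|\le2|T|/3$. A circle orthogonal to two distinct circles of one coordinate family belongs to the other family. So every opposite cut of a coordinate rectangle in $Q$ is a coordinate line.

  \smallskip\noindent
  \emph{Step 1: the width of $Q$.} Let $S(\tau)=\sinh\tau/(\cosh\tau+1/\sqrt2)$, which is increasing. We claim that
  \begin{equation}\label{e:width}
    \tau_1-\tau_0\le1.052\qquad\text{and}\qquad(\tau_1-\tau_0)\,S(\tau_1)\le0.65 .
  \end{equation}
  By Proposition~\ref{p:tri}(ii) and \eqref{e:tails}, $J(\tau_1)\ge J(\tau_0)/3$. The function $J$ is the tail integral of a log-concave function, so it is log-concave, and $J(\tau+d)/J(\tau)$ is non-increasing in $\tau$ for each $d>0$. To four decimal places, we have the following values.
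  \[
    \begin{array}{c|cccccc}
      \tau&0&0.32&0.6585&1.052&1.25&1.49\\ \hline
      J(\tau)&2&1.5280&1.0786&0.6652&0.5068&0.3562
    \end{array}
  \]
  Since $J(1.052)<J(0)/3$, the first inequality in \eqref{e:width} holds. If $\tau_1\le1.25$, the second follows from $S(1.25)<0.6172$. Suppose that $\tau_1>1.25$. Then $J(1.25)<J(0.32)/3$ gives $\tau_1-\tau_0<0.93$. As $\tau_0<0.6585$ and $J(1.49)<J(0.6585)/3$, we also have $\tau_1<1.49$. The claim now follows from $S(1.49)<0.694$.

  \smallskip\noindent
  \emph{Step 2: the cost of coordinate lines.} Let $B\subset Q$ be a coordinate rectangle whose $\tau$- and $\sigma$-intervals have lengths $\alpha$ and $\beta$. Define probability densities on these intervals by
  \[
    \mu(\tau)=\frac1{|B|}\int D^{-2}\,\dd\sigma,\qquad\nu(\sigma)=\frac1{|B|}\int D^{-2}\,\dd\tau,
  \]
  and let $\tau_*$ and $\sigma_*$ be their medians. The lines $\tau=\tau_*$ and $\sigma=\sigma_*$ both bisect $B$. Bounding their lengths by the Cauchy--Schwarz inequality, as in the classical length--area method, gives
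  \begin{equation}\label{e:CS}
    H(B)^2\le16\,\beta\mu(\tau_*)\qquad\text{and}\qquad H(B)^2\le16\,\alpha\nu(\sigma_*).
  \end{equation}
  The formula for $\nu$ defines an even function on $|\sigma|\le\pi/2$. It is log-convex there, because $D$ is concave in $\sigma$ and mixtures of log-convex functions are log-convex. Moreover, $|(\log\nu)'(\sigma)|\le2\tan(|\sigma|/2)$. By Lemma~\ref{l:median}(i),
  \begin{equation}\label{e:nu}
    \beta\nu(\sigma_*)\le1+\tfrac13\beta^2\tan^2(\sigma_*/2).
  \end{equation}

  \smallskip\noindent
  \emph{Step 3: cells of full angular width.} Consider a cell $B=(\tau_0,\tau')\times(-v,\pi/2-v)$ with $\tau'\le\tau_1$. Since $\nu$ is even and $v\le\pi/4$, we have $\sigma_*\ge0$. We claim that $\sigma_*\le v_0$. Put
  \[
    G(\sigma)=6\int_0^\sigma\frac{\dd u}{(1+\cos u)^2}=3\tan\frac\sigma2+\tan^3\frac\sigma2 .
  \]
  The function $\nu(\sigma)(1+\cos\sigma)^2$ is non-increasing in $|\sigma|$, and $v\ge v_0$. So the ratio of the mass to the right of $v_0$ to the mass to its left is at most
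  \[
    \frac{G(\pi/2-v_0)-G(v_0)}{2G(v_0)}=\frac{2.090\ldots-0.721\ldots}{1.442\ldots}<1,
  \]
  as required.

  Now $\beta=\pi/2$ and $\tan(v_0/2)=\sqrt5-2$, so \eqref{e:nu} gives $\beta\nu(\sigma_*)\le1.046$. By \eqref{e:width} and \eqref{e:CS},
  \[
    H(B)\le4\Bigl(\frac{1.052\cdot1.046}{\pi/2}\Bigr)^{1/2}<3.35 .
  \]
  The side $\tau=\tau'$ of $B$ is concave, and the other three lie in the sides of $T$. The sides of $T$ have positive turnings with sum $\pi/2$, so the turning condition of Proposition~\ref{p:corner} holds at every corner of $B$. By Proposition~\ref{p:tri}(iii), at each corner
  \[
    b\le(\kappa_1+\kappa_3)(2|T|/3)^{1/2}\le(0.39+0.887)\sqrt{2/3}<1.05 .
  \]
  Thus $bH(B)<3.6$, and Proposition~\ref{p:corner}(ii) shows that the cut of $B$ is not a corner cut.

  If $B$ is cut along a line $\tau=\text{const}$, its concave child has the same form as $B$. We follow the concave lineage of $Q$ while this happens. If it happens $N_1$ times, we are done by Lemma~\ref{l:concave}. Otherwise, we arrive at a cell $B$ which is cut along a line $\sigma=\sigma_c$.

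  Let $Q'$ be the child $\{\sigma<\sigma_c\}$, whose new side has curvature $\sin\sigma_c$. If $\sigma_c<0$, then \eqref{e:curv} gives $|Q'|\ge|B|/2$, which is impossible because $\sigma_*\ge0$. So $\sigma_c\ge0$, and \eqref{e:curv} gives $|Q'|\le|B|/2$. We conclude that
  \[
    0\le\sigma_c\le\sigma_*\le v_0\le v\qquad\text{and}\qquad|Q'|\le|T|/3 .
  \]

  \smallskip\noindent
  \emph{Step 4: the concave lineage of $Q'$.} Now let $B$ be any coordinate rectangle in $Q'$, so that $|\sigma|\le\pi/4$ on $B$. We have $-2S(\tau_1)\le(\log\mu)'\le0$. Hence \eqref{e:width} and Lemma~\ref{l:median}(ii) give $\alpha\mu(\tau_*)\le1.22$.

  The density $\nu$ varies by a factor of at most $(2/(1+1/\sqrt2))^2<3/2$. Its median is therefore at distance at least $0.4\beta$ from both ends of its interval, and $|\sigma_*|\le\pi/4-0.4\beta$. Using $\tan(u/2)\le0.53u$ on $[0,\pi/4]$, we obtain
  \[
    \beta\tan(|\sigma_*|/2)\le0.53\,\beta(\pi/4-0.4\beta)\le0.53\,(\pi/4)^2/1.6<0.205 .
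  \]
  So $\beta\nu(\sigma_*)\le1.015$ by \eqref{e:nu}. Multiplying the two inequalities in \eqref{e:CS} gives
  \[
    H(B)\le4(1.22\cdot1.015)^{1/4}<4.22 .
  \]

  Suppose in addition that $B$ belongs to the concave lineage of $Q'$. Its convex sides lie in the sides $\tau=\tau_0$, $\sigma=-v$ and $\sigma=\sigma_c$ of $Q'$. Since $0\le\sigma_c\le v$, the last of these has no greater curvature or turning than the second. At every corner of $B$, the turning condition therefore holds, and
  \[
    b\le(\kappa_1+\kappa_2)(|T|/3)^{1/2}\le0.779/\sqrt3<0.45 .
  \]
  Thus $bH(B)<1.9$, and Proposition~\ref{p:corner}(i) excludes a corner cut. By induction, all cuts along the concave lineage of $Q'$ are opposite cuts, and Lemma~\ref{l:concave} completes the proof.
\end{proof}

\begin{proposition}\label{p:capture}
  There is $N$, depending only on $\Omega$, such that every interior cell $K$ with at most four sides has a regular descendant, within $N$ generations, of area at least $c_4^N|K|$.
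\end{proposition}
\begin{proof}
  We will pass only through cells with at most four sides, so the area bound follows from Proposition~\ref{p:bounds}(i). A polygon with two sides has triangular children, by Lemma~\ref{l:slide}. For a quadrilateral, Lemma~\ref{l:concave} gives either a regular cell or a triangle within $N_1$ generations. It therefore suffices to show that the triangular lineage $(T_n)$ of an interior triangle satisfies the hypothesis of Proposition~\ref{p:shed} after a bounded number of steps.

  We first make all curvatures positive. By \eqref{e:GB} and Proposition~\ref{p:bounds}(ii), the largest curvature of $T_n$ lies between $\frac{\pi}{128}|T_n|^{-1/2}$ and $8|T_n|^{-1/2}$. Moreover, $|T_{n+1}|\le(1-c_4)|T_n|$. So there is $N_2$ such that a side of positive curvature is created in any $N_2$ consecutive steps. By Proposition~\ref{p:tri}(i), no side of positive curvature is replaced while another side has non-positive curvature. After $3N_2$ steps, all three curvatures are therefore positive, and they remain so.

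  Now order the curvatures as $\kappa_1\le\kappa_2\le\kappa_3$, and suppose that $\kappa_3>2\kappa_2$ at two consecutive times. The new side has curvature $t>\kappa_3/2>\kappa_2$, so the two largest curvatures of the next triangle are $t$ and $\kappa_3$. Their ratio can exceed $2$ only if $t>2\kappa_3$. The area falls by a factor of at most $3$, so the quantity $\kappa_3^2|T_n|$ grows by a factor of at least $4/3$. By Proposition~\ref{p:tri}(iii), this cannot happen six times in succession.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Let $X$ be a uniform random point of $\Omega$, and consider the tagged cell $K_n(X)$. Given $K_n(X)$, the point $X$ is uniform in this cell. Put $\theta=c_4^{N+1}$.

Suppose that a cell $K$ has a light cut. By Propositions~\ref{p:bounds}(i) and~\ref{p:capture}, it has a descendant $K^*$, within $N+1$ generations, such that $|K^*|\ge\theta|K|$ and one of the following holds:
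\begin{enumerate}
  \item $K^*$ is regular;
  \item $K^*$ has at most four sides and is not interior.
\end{enumerate}

Fix $n$. Let $n_1$ be the first generation $m\ge n$ in which $K_m(X)$ has a light cut, and let $n_{i+1}$ be the first such generation with $m\ge n_i+N+1$. These are stopping times. By Lemma~\ref{l:light}, at least $n-C$ light cuts occur between generations $n$ and $8n$, so at least $(n-C)/(N+1)$ of the $n_i$ are at most $8n$. At each $n_i$, the conditional probability that $X$ belongs to $K_{n_i}(X)^*$ is at least $\theta$, and this event is determined by time $n_{i+1}$. Outside an event of probability at most $(1-\theta)^{(n-C)/(N+1)}$, one of these trials succeeds.

In case (i), $X\in G_{8n+N+1}$ by Proposition~\ref{p:regular}. In case (ii), Proposition~\ref{p:bounds}(iii) and Lemma~\ref{l:light} give $\dist(X,\partial\Omega)\le2^8(C\gamma^n)^{1/2}$. The sets $G_n$ increase up to null sets, so after a change of $C$ and $\gamma$ we obtain the stated bound on $|\Omega\setminus G_n|$. This bound tends to zero, and hence almost every point belongs to some $G_n$. \qed

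\section{Long-term behaviour along a triangular lineage}\label{s:disc}

We finish with the proof of Theorem~\ref{t:disc}. Triangular cells which reproduce their own shape are familiar from models of plant growth \cite{BD,Cou}. What we need to show is that such a lineage leaves the boundary.

\begin{proof}[Proof of Theorem~\ref{t:disc}]
  By Lemma~\ref{l:angle}, the cut of a disc is orthogonal to its boundary, so one child is a polygon with two sides of non-negative curvature. By Lemma~\ref{l:slide}, this polygon has a triangular child whose three curvatures are non-negative. Follow its triangular lineage. By Proposition~\ref{p:tri}, the curvatures remain non-negative, a least curved side is replaced at each step, and the areas tend to zero.

  Suppose that some side, of curvature $\kappa$, is never replaced. Then no side of curvature greater than $\kappa$ is ever replaced, and so at most two such sides ever appear. All curvatures are thus bounded by some $M$, and the areas are at least $A(M,M,M)>0$. This is a contradiction.

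  Hence all three sides are eventually replaced. From then on, the sides lie on cuts, and each corner is the endpoint of one cut in the interior of an earlier one. The closure of the cell therefore lies in $\Omega$.

  Finally, by \eqref{e:normal}, the triangles with non-negative curvatures and unit diameter form a compact family up to congruence. Each is a convex set with exactly three corners, and so is not isometric to a rectangle or a segment. The family is therefore at positive Gromov--Hausdorff distance from the set of rectangles.
\end{proof}

\appendix
\section{Two bounds for a density at its median}

The following inequalities are used in the proof of Proposition~\ref{p:shed}.

\begin{lemma}\label{l:median}
  Let $\mu$ be a positive, continuously differentiable probability density on an interval of length $\ell$, with median $x_*$.
  \begin{enumerate}
    \item If $\log\mu$ is convex and $\delta=\ell\,|(\log\mu)'(x_*)|/2$, then $\ell\mu(x_*)\le1+\delta^2/3$.
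    \item If $-1.3/\ell\le(\log\mu)'\le0$, then $\ell\mu(x_*)\le1.22$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By scaling, take $\ell=1$. Write $y=\mu(x_*)$, and let $u$ and $1-u$ be the lengths of the parts of the interval to the left and right of $x_*$.

  (i) By symmetry, we may assume that $(\log\mu)'(x_*)=2\delta\ge0$, so that $\mu(x)\ge ye^{2\delta(x-x_*)}$. If $\delta=0$, then $y\le1$. Otherwise, integrating on each side of $x_*$ gives
  \[
    e^{2\delta(1-u)}\le1+\delta/y\qquad\text{and}\qquad e^{-2\delta u}\ge1-\delta/y .
  \]
  Thus $e^{2\delta}(1-\delta/y)\le1+\delta/y$, which means that $y\le\delta\coth\delta\le1+\delta^2/3$.

  (ii) To the left of $x_*$ we have $\mu\ge y$, so $y\le1/(2u)$. To the right we have $\mu(x)\ge ye^{-1.3(x-x_*)}$, so $y\le0.65/(1-e^{-1.3(1-u)})$. The first bound is less than $1.22$ if $u\ge0.41$, and the second is less than $1.22$ if $u\le0.41$.
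\end{proof}

\end{document}
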